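\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fa}{\mathcal{F}^p_\alpha}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{theoremA}{Theorem A}

\begin{document}
\title[Nearly invariant subspaces and Lagrange series]{On nearly invariant subspaces and summation of Lagrange series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleman, Baranov, Belov and Hedenmalm asked whether every nearly invariant subspace without common zeros of the Fock-type space $\Fa$ is spanned by the functions $G(z)/(z-\la)$, $G(\la)=0$, for a single $G\in\Fa$. We prove this for all infinite-dimensional subspaces, all $\alpha>0$ and $1\le p<\infty$, and find the finite-dimensional exceptions. For $1<p<\infty$ we show that every Banach space of entire functions with an $L^p$ norm and the division property has a Lagrange interpolation series which admits a linear summation method. In particular, the Smirnov and Bergman spaces of every bounded convex domain have summation bases of exponentials.
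\end{abstract}

\maketitle

\section{Introduction and main results}

Let $1\le p<\infty$ and let $\nu$ be a positive Borel measure on $\C$, finite on compact sets. We call a non-zero linear space $X$ of entire functions \emph{admissible} if it is a Banach space with respect to the norm $\|F\|=\|F\|_{L^p(\nu)}$, the point evaluations are bounded on $X$, and $X$ has the division property:
$$
F\in X,\quad F(\la)=0\quad\Longrightarrow\quad \frac{F(z)}{z-\la}\in X.
$$
Convergence in such a space implies locally uniform convergence, and its elements have no common zeros. The basic examples are the Fock-type spaces $\Fa$, $\alpha>0$, of all entire functions with
$$
\|F\|^p=\int_\C|F(z)|^pe^{-p|z|^\alpha}dA(z)<\infty .
$$
Here $dA$ is the area measure; the coefficient in the exponent can be changed by a dilation. A closed subspace of $\Fa$ is called \emph{nearly invariant} if it has the division property at the origin. In the absence of common zeros this is equivalent to the division property at all points (see \cite[Section 1.1]{ABBH}), so such subspaces are admissible as well.

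If $G\in\Fa$ has only simple zeros, then
$$
\M_G=\overline{\rm span}\,\Bigl\{\frac{G(z)}{z-\la}:\ G(\la)=0\Bigr\}
$$
is nearly invariant. (For multiple zeros one adds the quotients by higher powers of $z-\la$.) Aleman, Baranov, Belov and Hedenmalm \cite{ABBH} proved that for $\alpha<1$ the only non-trivial nearly invariant subspaces without common zeros are the spaces $\mathcal P_n$ of polynomials of degree at most $n$. For $\alpha\ge1$ they constructed infinite-dimensional ones, and they posed the following problem.

\smallskip
{\it Does every nearly invariant subspace of $\Fa$ without common zeros have the form $\M_G$ for some $G\in\Fa$?}
\smallskip

We give a complete answer. We say that a property holds for \emph{generic} $G\in X$ if it holds on a dense $G_\delta$ subset of $X$.

\begin{theorem}\label{main}
Let $\alpha>0$, $1\le p<\infty$, and let $X$ be a nearly invariant subspace of $\Fa$ without common zeros.
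\begin{itemize}
\item[(i)] If $\dim X=\infty$, then $X=\M_G$ for generic $G\in X$.
\item[(ii)] If $\dim X=n+1<\infty$, then $X=e^Q\mathcal P_n$ with a polynomial $Q$, and $X=\M_G$ for some $G\in\Fa$ if and only if $z^{n+1}e^Q\in\Fa$. Subspaces violating this condition exist precisely when $\alpha\in\{5,6,7,\dots\}$.
\end{itemize}
\end{theorem}

Up to one dimension, this has nothing to do with the particular weight. Given an admissible space $X$, let $X_0$ be the closure of $\{F\in X: zF\in X\}$.

\begin{theorem}\label{gen}
Let $X$ be admissible, $1\le p<\infty$. Then $\dim X/X_0\le1$. A generic $G\in X$ has only simple zeros and satisfies
$$
\M_G=X_0,\qquad \M_G+\C G=X.
$$
\end{theorem}

For $p>1$ the approximation can be carried out by linear means. Fix $\la_0$ with $G(\la_0)\neq0$, put $S(z)=(z-\la_0)G(z)$, and let $\La$ be the zero set of $S$. Every $F\in X$ has the Lagrange series
\begin{equation}\label{lagr}
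F\sim\sum_{\la\in\La}F(\la)S_\la,\qquad S_\la(z)=\frac{S(z)}{S'(\la)(z-\la)}\in X.
\end{equation}
For a compactly supported function $w$ we write $T_wF=\sum_{\la\in\La}w(\la)F(\la)S_\la$.

\begin{definition}
A sequence of cutoffs is a sequence of continuous compactly supported functions $w_n:\C\to[0,1]$, $n\ge1$, such that each $w_n$ is a non-increasing function of $|z|$, $w_{n+1}=1$ on $\supp w_n$, and $w_n\to1$ pointwise. We put $w_0=0$ and $\rho_n=w_n-w_{n-1}$.
\end{definition}

Thus $\rho_n\ge0$, $\sum_n\rho_n=1$, and at each point at most two of the $\rho_n$ are non-zero.

\begin{theorem}\label{summ}
Let $X$ be admissible, $1<p<\infty$. For generic $G\in X$ and every $\la_0$ with $G(\la_0)\ne0$ there is a sequence of cutoffs such that
$$
T_{w_n}F\to F\ \text{ in } X,\qquad F\in X.
$$
Moreover, the series $F=\sum_nT_{\rho_n}F$ converges unconditionally and $\|F\|^p\simeq\sum_n\|T_{\rho_n}F\|^p$.
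\end{theorem}

For $p=2$ it follows that the reproducing kernels at the points of $\La$ form a complete and minimal system which admits spectral synthesis. One cannot ask for a Riesz basis here: there is none in the classical Fock space (Seip \cite{Seip}), nor in many other radial spaces (Borichev and Lyubarskii \cite{BorL}). Nor can one take an arbitrary complete and minimal system, since spectral synthesis may then fail (Baranov, Belov and Borichev \cite{BBB}).

The earlier positive results rest on precise estimates of the generating function $S$. Lyubarskii and Seip \cite{LS} and Dumont and Kellay \cite{DK} studied convergence and summability of \eqref{lagr} in the classical Fock space and for regular radial weights, respectively. In the Paley--Wiener space, Belov and Lyubarskii \cite{BL} constructed summation methods when $|S|^2$ is a Muckenhoupt weight. Theorem \ref{summ} requires no regularity of $\nu$ and no restriction on growth.

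This generality is useful for exponential series. Let $D\subset\C$ be a bounded convex domain. If $D$ is a polygon, the Smirnov space $E^2(D)$ has an unconditional basis of exponentials (Levin and Lyubarskii \cite{LL}). Expansions in smooth domains were studied by Lyubarskii \cite{Lyu}. For curved boundaries unconditional bases need not exist; see Isaev and Yulmukhametov \cite{IY2} for the Bergman space $A^2(D)$. The following substitute is available in every convex domain. Put $e_\la(z)=e^{\la z}$.

\begin{theorem}\label{expo}
Let $D$ be a bounded convex domain and let $Y=E^2(D)$ or $Y=A^2(D)$. There exist a complete and minimal system $\{e_\la\}_{\la\in\La}$ in $Y$, with biorthogonal system $\{\phi_\la\}$, and a sequence of cutoffs such that for every $f\in Y$
$$
f=\lim_{n\to\infty}\sum_{\la\in\La}w_n(\la)(f,\phi_\la)e_\la\ \text{ in }Y,\qquad
\|f\|^2\simeq\sum_n\Bigl\|\sum_{\la\in\La}\rho_n(\la)(f,\phi_\la)e_\la\Bigr\|^2 .
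$$
\end{theorem}

\begin{remark}
Theorems \ref{summ} and \ref{expo} are existence statements: the cutoffs depend on the space and on $\La$, and are not explicit. We make no claim about summation for $p=1$.
\end{remark}

Instead of constructing $G$ from its zeros, we maximize its geometric mean over a large annulus. The extremal function $G$ then dominates all elements of $X$ on this annulus, in the sense of a weak type inequality for $F/G$. The idea is akin to Fekete's choice of interpolation nodes and to change of density arguments in Banach space theory.

{\bf Structure of the article.} The extremal problem is treated in Section \ref{s2}. Theorems \ref{summ} and \ref{expo} are proved in Section \ref{s3}. Section \ref{s4}, which does not depend on Section \ref{s3}, contains the proofs of Theorems \ref{gen} and \ref{main}.

We write $U\lesssim V$ if $U\le CV$ with $C$ independent of the varying parameters, and $U\simeq V$ if also $V\lesssim U$. By $q$ we denote the exponent conjugate to $p$, and by $m_R$ the normalized area measure on the annulus $A_R=\{R\le|z|\le2R\}$.

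\section{Extremal functions}\label{s2}

In this section $X$ is an admissible space and $p_0=\min(p,2)$.

\subsection{The variational problem}

\begin{lemma}\label{ext}
Let $H\in X$, $a>0$, $R>0$. There exists a non-zero $G\in X$ such that $\|G-H\|\le9a$ and, for all $F\in X$ with $\|F\|\le a$,
\begin{equation}\label{logb}
\int\log^+|F/G|\,dm_R\le C,
\end{equation}
and, if $p>1$,
\begin{equation}\label{weak}
m_R\{|F/G|>t\}\le Ct^{-p_0},\qquad t>0.
\end{equation}
The constant $C$ depends only on $p$.
\end{lemma}

\begin{proof}
By homogeneity we may take $a=1$. Consider
$$
J(K)=\int\log|H+K|\,dm_R-\|K\|^p,\qquad K\in X.
$$
This is finite unless $K=-H$. Since $\sup_{A_R}|F|\le C_R\|F\|$, the functional $J$ is bounded above and tends to $-\infty$ as $\|K\|\to\infty$. If $p>1$, then $X$ is reflexive, and a maximizing sequence has a weakly convergent subsequence. The latter converges pointwise and boundedly on $A_R$, so by Fatou's lemma $J$ attains its maximum at some $K$. In this case put $\varepsilon=0$. If $p=1$, put $\varepsilon=1$ and take any $K$ with $J(K)\ge\sup J-\varepsilon$. Let $G=H+K$.

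We shall average the inequality $J(K')\le J(K)+\varepsilon$ over circles of competitors $K'$, using the identity
$$
\frac1{2\pi}\int_0^{2\pi}\log|u+e^{i\theta}v|\,d\theta=\log\max(|u|,|v|).
$$
Fubini's theorem applies because the logarithms are bounded above.

First take $K'=(\frac12+\frac14e^{i\theta})K$. Since $\max(|H+K/2|,|K|/4)\ge|H+K|/3$, we get
$$
\bigl(1-(3/4)^p\bigr)\|K\|^p\le1+\log3 ,
$$
whence $\|K\|\le9$. Next take $K'=K+e^{i\theta}F$ with $\|F\|\le1$. Then
\begin{equation}\label{aver}
\int\log^+|F/G|\,dm_R\le\varepsilon+\frac1{2\pi}\int_0^{2\pi}\bigl(\|K+e^{i\theta}F\|^p-\|K\|^p\bigr)d\theta,
\end{equation}
which gives \eqref{logb}. For $p>1$ we use the elementary inequality
$$
|u+v|^p\le|u|^p+p|u|^{p-2}\re(\bar uv)+C|v|^{p_0}(|u|+|v|)^{p-p_0}.
$$
The linear term disappears after averaging, so by H\"older's inequality the right-hand side of \eqref{aver} is at most $C\|F\|^{p_0}$. Replacing $F$ by $eF/t$ we obtain \eqref{weak} for $t\ge e$. For $t<e$ it is trivial.
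\end{proof}

\subsection{Generic functions}
For $R\ge1$ put
$$
\|G\|_R=\Bigl(\int\min\Bigl(1,\frac{1+|z|}R\Bigr)^p|G(z)|^pd\nu(z)\Bigr)^{1/p}.
$$
Then $\|G\|_R\le\|G\|$, and $\|G\|_R\to0$ as $R\to\infty$. If $p>1$, we fix conjugate exponents $s,s'$ such that
\begin{equation}\label{exps}
\max(q,2)<s'<2q;\qquad\text{in particular, } 1<s<p_0.
\end{equation}

\begin{proposition}\label{generic}
A generic $G\in X$ has only simple zeros, and for it there are sequences $a_n\in(0,1]$ and $R_n\ge1$ such that $a_nR_n\to\infty$ and
\begin{gather}
\|G\|_{R_n}\le11a_n,\label{g1}\\
\int\log^+|a_nF/G|\,dm_{R_n}\le C,\qquad F\in X,\ \|F\|\le1,\label{g2}\\
\|a_nF/G\|_{L^s(m_{R_n})}\le C\|F\|,\qquad F\in X\quad(\text{if } p>1).\label{g3}
\end{gather}
The constant $C$ depends only on $p$ and $s$.
\end{proposition}

\begin{proof}
The set of functions without multiple zeros in $\{|z|\le n\}$ is open. It is also dense. Indeed, given $G\ne0$, choose $H\in X$ which does not vanish at the finitely many zeros of $G$ in this disc. Then $G+cH$ can have a multiple zero in the disc only if $-c$ is one of the at most countably many critical values of $G/H$.

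Let $U_n$ be the set of non-zero $G$ satisfying \eqref{g1}--\eqref{g3} with some $a\le1$ and $R\ge n/a$ in place of $a_n$ and $R_n$. By Baire's theorem it suffices to show that, for a suitable $C$, the interior of $U_n$ is dense.

Given $H\in X$ and a small $a>0$, choose $R\ge n/a$ with $\|H\|_R\le a$, and take $G$ from Lemma \ref{ext}. Then $\|G-H\|\le9a$ and $\|G\|_R\le10a$. Inequalities \eqref{g2} and \eqref{g3} follow from \eqref{logb} and \eqref{weak}, because $s<p_0$.

Now let $G_j\to G$ in $X$. Factoring out the zeros near $A_R$ we see that $\log|G_j|\to\log|G|$ in $L^1(m_R)$. If $p>1$, the zeros of $G$ in $A_R$ are simple: a multiple zero $\la$ and a function $F$ with $F(\la)\ne0$ would give $m_R\{|F/G|>t\}\gtrsim1/t$ for large $t$, contrary to \eqref{weak}. Since $s<2$, the same factorization shows that $1/G_j\to1/G$ in $L^s(m_R)$. The unit ball of $X$ is uniformly bounded on $A_R$. Hence, after increasing $C$ by $1$, all three inequalities hold in a neighborhood of $G$.
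\end{proof}

\section{Summation method}\label{s3}

Let $1<p<\infty$, let $G$ be as in Proposition \ref{generic}, and let $S=(z-\la_0)G$. As in \cite[Section 4]{BL}, we write the error of summation as a Cauchy integral and estimate it by duality. No Muckenhoupt condition is available here; instead we average over a set of contours.

\subsection{Representation of the error}
If the circle $|\zeta|=t$ contains neither $z$ nor points of $\La$, the residue theorem gives
$$
\mathbf 1_{\{|z|<t\}}F(z)-\sum_{|\la|<t}F(\la)S_\la(z)=\frac{S(z)}{2\pi i}\int_{|\zeta|=t}\frac{F(\zeta)\,d\zeta}{S(\zeta)(\zeta-z)} .
$$
Let $R\ge2|\la_0|+1$ and let $E\subset[R,2R]$ be a set of length $|E|\ge R/2$. Put
$$
v_E(z)=\frac{|E\cap(|z|,\infty)|}{|E|}.
$$
This is a continuous non-increasing function of $|z|$, equal to $1$ for $|z|\le R$ and to $0$ for $|z|\ge2R$. Averaging over $t\in E$ we obtain, for all $z\in\C$,
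\begin{equation}\label{err}
|v_E(z)F(z)-T_{v_E}F(z)|\lesssim(1+|z|)|G(z)|\int_{|\zeta|\in E}\Bigl|\frac{F(\zeta)}{G(\zeta)}\Bigr|\frac{dm_R(\zeta)}{|\zeta-z|},
\end{equation}
with a constant depending only on $\la_0$.

\subsection{Choice of contours}

\begin{lemma}\label{radii}
Let $\eta$ be a positive measure on $\C$ of mass at most $1$. There is a set $E\subset[1,2]$, $|E|\ge1/2$, such that for $\Omega=\{\zeta:|\zeta|\in E\}$ and
$$
Vf(z)=(1+|z|)\int_\Omega\frac{|f(\zeta)|}{|\zeta-z|}\,dA(\zeta)
$$
we have $\|Vf\|_{L^p(\eta)}\le C\|f\|_{L^s(\Omega)}$. The constant $C$ depends only on $p$ and $s$.
\end{lemma}

\begin{proof}
Let $\eta^*$ be the image of $\eta$ under $z\mapsto|z|$. Let $E$ consist of those $t\in[1,2]$ for which $\eta^*((t-\delta,t+\delta))\le20\delta$ for all $\delta>0$. The Hardy--Littlewood maximal theorem gives $|E|\ge1/2$. For the open discs $B(\zeta,\delta)$ with $\zeta\in\Omega$ we have $\eta(B(\zeta,\delta))\le20\delta$.

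If $|z|>3$, then $Vf(z)\lesssim\|f\|_{L^1(\Omega)}$. By duality it remains to bound the $L^{s'}(\Omega)$ norm of
$$
I(\zeta)=\int_{|z|\le3}\frac{g(z)\,d\eta(z)}{|z-\zeta|},\qquad g\ge0,\quad\|g\|_{L^q(\eta)}\le1.
$$
Let $d\tau=g^qd\eta$ and let $\delta$ run over $8,4,2,1,\frac12,\dots$. By H\"older's inequality,
$$
I(\zeta)\lesssim\sum_\delta\frac1\delta\int_{B(\zeta,\delta)}g\,d\eta\lesssim\sum_\delta\delta^{-1/q}\,\tau(B(\zeta,\delta))^{1/q},\qquad\zeta\in\Omega.
$$
Since $s'>q$ and $\tau(\C)\le1$,
$$
\int_\C\tau(B(\zeta,\delta))^{s'/q}dA(\zeta)\le\int_\C\tau(B(\zeta,\delta))\,dA(\zeta)\le\pi\delta^2 .
$$
Hence $\|I\|_{L^{s'}(\Omega)}\lesssim\sum_\delta\delta^{2/s'-1/q}$, and this series converges by \eqref{exps}.
\end{proof}

\subsection{Proof of Theorem \ref{summ}}
We discard finitely many $n$ so that $R_n\ge2|\la_0|+1$. By \eqref{g1}, the measure
$$
(11a_n)^{-p}\min\Bigl(1,\frac{1+|z|}{R_n}\Bigr)^p|G(z)|^pd\nu(z)
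$$
has mass at most $1$. Apply Lemma \ref{radii} to its image under $z\mapsto z/R_n$, and dilate the resulting set to a set $E_n\subset[R_n,2R_n]$. Put $v_n=v_{E_n}$ and define
$$
\mathcal E_n:X\to L^p(\nu),\qquad\mathcal E_nF=v_nF-T_{v_n}F.
$$
For $R\ge1$ we have $\frac{1+|z|}R\le\min\bigl(1,\frac{1+|z|}R\bigr)\bigl(1+\frac{|z|}R\bigr)$. Therefore \eqref{err}, Lemma \ref{radii} and \eqref{g3} yield
$$
\|\mathcal E_nF\|\lesssim a_n\|F/G\|_{L^s(m_{R_n})}\lesssim\|F\|
$$
uniformly in $n$. On every fixed compact set, \eqref{err} and \eqref{g3} give $|\mathcal E_nF|\lesssim\|F\|/(a_nR_n)$ for large $n$. Thus $\mathcal E_nF\to0$ weakly in $L^p(\nu)$ for every $F\in X$.

We pass to norm convergence by a known argument (cf.\ Kalton \cite{Kal}). Each $\mathcal E_n$ is compact, since $T_{v_n}$ has finite rank and $F\mapsto v_nF$ is compact by Montel's theorem. Let $\mathcal K$ be the product of the closed unit balls of $X$ and $L^q(\nu)$ with their weak topologies. It is a compact metrizable space. The functions
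$$
(F,g)\mapsto\int(\mathcal E_nF)\,g\,d\nu
$$
are continuous on $\mathcal K$, uniformly bounded, and tend to zero pointwise. By dominated convergence they tend to zero weakly in $C(\mathcal K)$. By Mazur's theorem, every tail of $\{\mathcal E_n\}$ has finite convex combinations of arbitrarily small operator norm.

The operator $F\mapsto vF-T_vF$ depends linearly on $v$. Taking convex combinations of successive, sufficiently distant groups of the $v_n$, we get a sequence of cutoffs with
$$
\|w_nF-T_{w_n}F\|\le2^{-n-3}\|F\|,\qquad F\in X.
$$
Since $w_nF\to F$ in $L^p(\nu)$, we have $T_{w_n}F\to F$. Also
\begin{equation}\label{blocks}
\|\rho_nF-T_{\rho_n}F\|\le\varepsilon_n\|F\|,\qquad\text{where }\sum_n\varepsilon_n\le\frac14 .
\end{equation}
The series $\sum_n\rho_nF$ converges unconditionally in $L^p(\nu)$, hence so does $\sum_nT_{\rho_n}F$. Finally, $2^{1-p}\le\sum_n\rho_n^p\le1$, so \eqref{blocks} gives
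$$
\frac14\|F\|\le\Bigl(\sum_n\|T_{\rho_n}F\|^p\Bigr)^{1/p}\le\frac54\|F\|.
$$
This proves the theorem. \qed

\subsection{Exponential series. Proof of Theorem \ref{expo}}
We may assume that $0\in D$. For $g\in Y$ put $\widehat g(\la)=(e_\la,g)$. Let $h(\theta)=\sup_{z\in D}\re(ze^{i\theta})$, and let $\Delta$ be the finite positive measure $h+h''$ on the circle. We use the following theorem of Lutsenko and Yulmukhametov \cite{LY} (for $E^2(D)$) and of Isaev and Yulmukhametov \cite{IY1} (for $A^2(D)$).

\begin{theoremA}
For every bounded convex domain $D$ and all $g\in Y$,
$$
\|g\|_Y^2\simeq\int_0^{2\pi}\!\!\int_0^\infty\frac{|\widehat g(re^{i\theta})|^2}{\|e_{re^{i\theta}}\|_Y^2}\,dr\,d\Delta(\theta).
$$
\end{theoremA}

Thus $X=\{\widehat g:g\in Y\}$ is a Hilbert space with an $L^2(\nu)$ norm and bounded point evaluations. We check the division property. The operator $f\mapsto\int_0^zf$ is bounded on $Y$. For $E^2(D)$ this holds because the primitive is bounded by $\int_{\partial D}|f||dz|$. For $A^2(D)$ it holds because the dilations $f\mapsto f(t\,\cdot)$, $0<t<1$, are uniformly bounded. Hence
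$$
V_\la f(z)=\int_0^ze^{\la(z-t)}f(t)\,dt
$$
is bounded on $Y$, and $V_\la e_\mu=(e_\mu-e_\la)/(\mu-\la)$. If $\widehat g(\la)=0$, then $\widehat g(\mu)/(\mu-\la)$ is the transform of $V_\la^*g$. So $X$ is admissible.

Take $\La$ and the cutoffs from the proof of Theorem \ref{summ}. Let $P$ be the orthogonal projection of $L^2(\nu)$ onto $X$. By \eqref{blocks}, $T_{\rho_n}$ is within $\varepsilon_n$ of the self-adjoint operator $F\mapsto P(\rho_nF)$, and $\|\rho_nF-P(\rho_nF)\|\le\varepsilon_n\|F\|$. Therefore
$$
\|\rho_nF-T_{\rho_n}^*F\|\le2\varepsilon_n\|F\|,\qquad\text{and similarly}\qquad\|w_nF-T_{w_n}^*F\|\to0.
$$
Since $2\sum\varepsilon_n<2^{-1/2}$, it follows as above that $T^*_{w_n}F\to F$ and $\sum_n\|T^*_{\rho_n}F\|^2\simeq\|F\|^2$.

Define $\phi_\la\in Y$ by $\widehat\phi_\la=S_\la$; then $(e_\mu,\phi_\la)=\delta_{\la\mu}$ for $\la,\mu\in\La$. The formula $(\widehat g,Uf)_X=(f,g)_Y$ defines a conjugate-linear isomorphism $U:Y\to X$, which sends $e_\la$ to the reproducing kernel $k_\la$. For real $w$,
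$$
U\sum_{\la\in\La}w(\la)(f,\phi_\la)e_\la=\sum_{\la\in\La}w(\la)(Uf,S_\la)k_\la=T_w^*Uf,
$$
and the theorem follows. \qed

\section{Nearly invariant subspaces}\label{s4}

\subsection{Proof of Theorem \ref{gen}}
We combine Proposition \ref{generic} with the Cauchy transform technique used in \cite{BBB,ABBH}, which goes back to de Branges. For a finite complex measure $\mu$ let $\mathcal C\mu(\zeta)=\int(z-\zeta)^{-1}d\mu(z)$. Since $\int|z-\zeta|^{-1}dm_R(\zeta)\lesssim(R+|z|)^{-1}$, Fubini's theorem gives
\begin{equation}\label{cau}
\int|\mathcal C\mu|\,dm_R\lesssim\frac{\|\mu\|}R,\qquad
\lim_{R\to\infty}\int|\zeta\,\mathcal C\mu(\zeta)+\mu(\C)|\,dm_R(\zeta)=0 .
\end{equation}

For $F,H\in X$ and $\zeta\in\C$ put
$$
\Phi_\zeta(z)=\frac{F(z)H(\zeta)-H(z)F(\zeta)}{z-\zeta}.
$$
Both $\Phi_\zeta$ and $(z-\zeta)\Phi_\zeta$ belong to $X$, so $\Phi_\zeta\in X_0$. Any $\Psi\in X^*$ has the form $\Psi(F)=\int Fg\,d\nu$ with $g\in L^q(\nu)$. The function $\zeta\mapsto\Psi(\Phi_\zeta)$ is entire: for $\zeta$ in a compact set, $\Phi_\zeta(z)$ is uniformly bounded on a large disc and is dominated by a multiple of $|F(z)|+|H(z)|$ outside it. For almost all $\zeta$,
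\begin{equation}\label{iden}
\Psi(\Phi_\zeta)=H(\zeta)\,\mathcal C(Fg\nu)(\zeta)-F(\zeta)\,\mathcal C(Hg\nu)(\zeta).
\end{equation}

Suppose that $\Psi$ annihilates $X_0$, $\Psi(H)=1$ and $\Psi(F)=0$. By \eqref{cau} and \eqref{iden}, $m_R\{|F/H|\ge1\}\to0$ as $R\to\infty$. If $\dim X/X_0\ge2$, we could choose $F$ and $H$ so that the same holds, through another functional, with their roles interchanged. This is impossible, so $\dim X/X_0\le1$.

Let $G$ be as in Proposition \ref{generic}. Clearly $\M_G\subset X_0$. Let $\Psi$ annihilate $\M_G$, let $\|F\|\le1$, and take $H=G$. If $G(\la)=0$, then $\Phi_\la\in\M_G$. Hence $\Theta(\zeta)=\Psi(\Phi_\zeta)/G(\zeta)$ is entire. By \eqref{iden},
$$
a_nR_n|\Theta|\le R_n|\mathcal C(Fg\nu)|+|a_nF/G|\cdot R_n|\mathcal C(Gg\nu)|\quad\text{a.e.}
$$
So by \eqref{g2} and \eqref{cau} the integrals $\int\log^+(a_nR_n|\Theta|)\,dm_{R_n}$ are bounded. By subharmonicity, $a_nR_n|\Theta(\zeta)|\lesssim1$ for $|\zeta|\le R_n/2$. Since $a_nR_n\to\infty$, we get $\Theta=0$.

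If $F_0$ and $zF_0$ belong to $X$, choose $\zeta$ with $G(\zeta)\ne0$ and apply this to a small multiple of $(z-\zeta)F_0$. We obtain $\Psi(F_0)=0$. Thus $\M_G=X_0$. Finally, if $X_0\ne X$, then a generic $G$ lies outside $X_0$, and so $\M_G+\C G=X$ in all cases. \qed

\subsection{Proof of Theorem \ref{main}}
The weight of $\Fa$ enters part (i) only through the following statement.

\begin{proposition}\label{self}
Let $H\in\Fa$, $H(0)\ne0$, have infinitely many zeros, all of them simple. Then $H\in\M_H$.
\end{proposition}

Its proof occupies Subsections \ref{prelim} and \ref{pself}. We first deduce the theorem.

(i) Take $G$ as in Theorem \ref{gen} with $G(0)\ne0$. Since $X=\M_G+\C G$ is infinite-dimensional, $G$ has infinitely many zeros. By Proposition \ref{self}, $X=\M_G=X_0$.

(ii) There is a non-zero $F\in X$ with a zero of order at least $n$ at the origin. By the division property, $X=z^{-n}F\,\mathcal P_n$. The function $z^{-n}F$ has no zeros and is of order at most $\alpha$ (see \eqref{point} below), so it equals $e^Q$ with $\deg Q\le\alpha$. The equality $\M_G=X$ holds exactly when $Ge^{-Q}$ is a polynomial of degree $n+1$. This gives the criterion.

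Let $c$ be the coefficient of $z^\alpha$ in $Q$, with $c=0$ for non-integer $\alpha$. If $|c|<1$, all polynomial multiples of $e^Q$ lie in $\Fa$. Now let $\alpha$ be an integer. For $r\ge1$,
$$
\int_0^{2\pi}e^{-pr^\alpha(1-\cos\alpha\theta)}d\theta\simeq r^{-\alpha/2},
$$
so $z^je^{z^\alpha}\in\Fa$ if and only if $jp<\alpha/2-2$. For $\alpha\ge5$, the largest such integer $j\ge0$ gives an exceptional subspace $e^{z^\alpha}\mathcal P_j$. For $\alpha\le4$ we average over the rotations by multiples of $2\pi/\alpha$. The inequality between the arithmetic and geometric means gives $\|e^Q\|\ge\|e^{Q(0)+cz^\alpha}\|$, which is infinite for $|c|\ge1$. So in this case there are no exceptions. \qed

\subsection{Proof of Proposition \ref{self}. Preliminary estimates}\label{prelim}
Put $k=\lceil\alpha\rceil$ and $\omega=e^{2\pi i/k}$. Given a polynomial $Q$ with $\deg Q\le\alpha$ and $Q(0)=0$, and an angle $\theta$, we write
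\begin{equation}\label{psi}
\psi(z)=|z|^\alpha-\re Q(z),\qquad h(r)=\psi(re^{i\theta})=\kappa r^\alpha+\sum_{0<j<\alpha}h_jr^j .
\end{equation}

\begin{lemma}\label{rigid}
Let $N,r_0>0$. If $\psi\ge-N$ in the disc $|z|\le r_0$ and $h(r_0)\le N$, then
$$
|\kappa|r_0^\alpha+\sum_{0<j<\alpha}|h_j|r_0^j\le C_\alpha N.
$$
\end{lemma}

\begin{proof}
We have $\sum_{l=0}^{k-1}\psi(\omega^lre^{i\theta})=k\kappa r^\alpha$. Hence, for $0\le r\le r_0$,
$$
\kappa r^\alpha\ge-N,\qquad-N\le h(r)\le k\kappa r^\alpha+(k-1)N.
$$
Let $r_1$ be the largest $r\le r_0$ with $\kappa r^\alpha\le N$. Then $|h|\le2kN$ on $[0,r_1]$. All norms on a finite-dimensional space are equivalent, so the required bound holds with $r_1$ in place of $r_0$. If $x=r_0/r_1>1$, then $\kappa r_1^\alpha=N$ and
$$
N\ge h(r_0)\ge N(x^\alpha-Cx^{k-1}).
$$
Since $k-1<\alpha$, the ratio $x$ is bounded in terms of $\alpha$.
\end{proof}

The second lemma is a local form of Bernstein's inequality.

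\begin{lemma}\label{bern}
Let $x_0\in\mathbb R$, $\ell>0$, $N\ge1$. If $u$ is holomorphic and $|u|\le e^N$ in the disc $|z-x_0|<8\ell$, then
$$
\int_{x_0-\ell}^{x_0+\ell}|u'|^pdx\le C_p\Bigl(\frac N\ell\Bigr)^p\Bigl(\int_{x_0-2\ell}^{x_0+2\ell}|u|^pdx+\ell e^{-N}\Bigr).
$$
\end{lemma}

\begin{proof}
We may take $x_0=0$, $\ell=1$. Let $P$ be the Taylor polynomial of $u$ of degree $\lceil2N\rceil$. Cauchy's estimates give $|u-P|+|u'-P'|\lesssim e^N3^{-2N}\le e^{-N}$ on $[-2,2]$. It remains to note that $\|P'\|_{L^p(-1,1)}\lesssim N\|P\|_{L^p(-2,2)}$. This follows from Bernstein's $L^p$ inequality for the trigonometric polynomials $P(b\cos t)$, after raising it to the power $p$ and integrating over $b\in[3/2,2]$.
\end{proof}

\subsection{Proof of Proposition \ref{self}}\label{pself}
Let $H(0)=1$. We denote the zeros of $H$ by $\la$, and by $n(t)$ their number in the disc $|z|\le t$. The mean value inequality on the disc of radius $(1+|z|)^{-\alpha}$ about $z$ gives
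\begin{equation}\label{point}
\log|H(z)|\le|z|^\alpha+C\log(2+|z|),
\end{equation}
so $n(t)=O(t^\alpha)$. Since $\frac z{z-\la}=1+\frac\la{z-\la}$, it suffices to find convex combinations $f$ of the fractions $z/(z-\la)$ with $\|fH\|$ arbitrarily small.

\smallskip
\noindent{\bf Case 1: $n(t)=O(t^\sigma)$ for every $\sigma>0$.} Then $H=e^Q\Pi$, where $\Pi$ is a canonical product of order zero, $\deg Q\le\alpha$ and $Q(0)=0$. Let $c$ be the coefficient of $z^\alpha$ in $Q$. Suppose that $|c|\ge1$. Then $\alpha=k$ and
$$
\prod_{l=0}^{k-1}H(\omega^lz)=e^{kcz^k}\prod_{l=0}^{k-1}\Pi(\omega^lz).
$$
By \eqref{point}, the last product grows at most polynomially on a ray where $cz^k>0$. It has order zero, so by the Phragm\'en--Lindel\"of theorem it is a polynomial. This is impossible, because $H$ has infinitely many zeros.

Hence $|H(z)|\lesssim e^{\gamma|z|^\alpha}$ for some $\gamma\in(0,1)$. By the maximum principle, $|H(z)/(z-\la)|\lesssim e^{\gamma(|z|+2)^\alpha}$ uniformly in $\la$. Dominated convergence now gives $\|zH/(z-\la)\|\to0$ as $\la\to\infty$.

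\smallskip
\noindent{\bf Case 2: $n(t)t^{-\sigma}$ is unbounded for some $\sigma>0$.} Then $\sigma<\alpha$. Let $d=\lfloor\alpha\rfloor$ and fix $\beta\in(\alpha,d+1)$. There are arbitrarily large $R$ (P\'olya peaks) such that, with $N=n(R)$,
\begin{equation}\label{peak}
n(t)\le N\max\bigl((t/R)^\sigma,(t/R)^\beta\bigr),\qquad t>0.
\end{equation}
Indeed, take a large $r$ at which $n(t)t^{-\sigma}$ attains its maximum over $(0,r]$, and then a point $R$ at which $n(t)t^{-\beta}$ attains its maximum over $[r,\infty)$. Note that \eqref{peak} implies $N\gtrsim R^\sigma$. All constants below are independent of $R$.

\smallskip
{\it Step 1. Factorization.} Let $W_d$ be the Weierstrass primary factor of genus $d$. By Hadamard's theorem,
$$
H=e^QL,\qquad L(z)=\prod_{|\la|\le20R}\Bigl(1-\frac z\la\Bigr)\prod_{|\la|>20R}W_d\Bigl(\frac z\la\Bigr),
$$
where the polynomial $Q$ depends on $R$, $\deg Q\le d$ and $Q(0)=0$. From \eqref{peak} we get
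$$
\sum_{|\la|\le20R}\log\Bigl(1+\frac{10R}{|\la|}\Bigr)+\sum_{|\la|>20R}\Bigl(\frac R{|\la|}\Bigr)^{d+1}\lesssim N.
$$
Consequently, for $|z|\le10R$,
\begin{equation}\label{Lest}
\log|L(z)|\le C_0N,\qquad\frac{L'(z)}{L(z)}=\sum_{|\la|\le20R}\frac1{z-\la}+O\Bigl(\frac NR\Bigr).
\end{equation}
With $\psi$ as in \eqref{psi} we have $|H(z)|e^{-|z|^\alpha}=|L(z)|e^{-\psi(z)}$.

\smallskip
{\it Step 2. We have $\psi\ge-C_1N$ in the disc $|z|\le4R$.} Let $-M$ be the minimum of $\psi$ in this disc, attained at $r_0e^{i\theta}$. We may assume that $M>0$; then $r_0>0$. Lemma \ref{rigid}, with $M$ in place of $N$, gives $|h'|\lesssim M/r_0$ on $[r_0/2,r_0]$. So $h\le-M/2$ on $[(1-\delta)r_0,r_0]$, where $\delta\in(0,1/2)$ depends only on $\alpha$.

By \eqref{point} and the bound $\log R\lesssim N$, we have $\log|L|\le-M/2+CN$ on the corresponding radial segment. Apply the two constants theorem in the disc $|z|<2r_0$ slit along this segment. The harmonic measure of the slit at the origin is a positive constant depending only on $\delta$. Since $L(0)=1$ and $\log|L|\le C_0N$ in the disc, we obtain $M\lesssim N$.

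\smallskip
{\it Step 3. The test function.} Fix $b\in(0,1/4)$ with $(2b)^\sigma\le1/2$. Let $\chi:\C\to[0,1]$ be a function with Lipschitz constant $O(1/R)$, equal to $1$ for $2bR\le|z|\le R$ and supported in $\{bR\le|z|\le2R\}$. By \eqref{peak}, $N'=\sum_\la\chi(\la)\ge N/2$. Put
$$
f(z)=\frac1{N'}\sum_\la\chi(\la)\frac z{z-\la},\qquad I=[bR/2,3R].
$$
If $|z|\notin I$, then $|f(z)|\lesssim\min(1,|z|/R)$. If $|z|\in I$, we replace $\chi(\la)$ by $\chi(z)$ in the sum over $|\la|\le20R$. This changes $f(z)$ by $O(1)$, so \eqref{Lest} gives $|f|\lesssim1+(R/N)|L'/L|$. Thus
\begin{equation}\label{test}
\|fH\|^p\lesssim\|H\|_R^p+\Bigl(\frac RN\Bigr)^p\int_{|z|\in I}|L'|^pe^{-p\psi}dA .
\end{equation}

\smallskip
{\it Step 4. Estimates along rays.} Fix $\theta$ and put $u(r)=L(re^{i\theta})e^{-h(r)}$, so that $|u(r)|=|H(re^{i\theta})|e^{-r^\alpha}$ for $r>0$. We claim that, uniformly in $\theta$,
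\begin{equation}\label{ray}
\Bigl(\frac RN\Bigr)^p\int_I|L'(re^{i\theta})|^pe^{-ph(r)}dr\lesssim\int_{bR/4}^{4R}|u(r)|^pdr+Re^{-N}.
\end{equation}
Let $C_2=\max(C_1,C_0+1)$. If $h>C_2N$ on $I$, then \eqref{ray} follows from Cauchy's estimate $|L'|\lesssim e^{C_0N}/R$.

Otherwise $h(r_0)\le C_2N$ for some $r_0\in I$, and by Step 2 we can apply Lemma \ref{rigid} with $C_2N$ in place of $N$. Formula \eqref{psi} extends $h$ holomorphically to the half-disc $\{\re r>0,\ |r|<4R\}$. The lemma shows that $|h|\lesssim N$ there, and that $|h'|\lesssim N/R$ on $I$. Hence $|u|\le e^{CN}$ in the half-disc, with some $C\ge1$, and
$$
|L'(re^{i\theta})|e^{-h(r)}\lesssim|u'(r)|+\frac NR|u(r)|,\qquad r\in I.
$$
Cover $I$ by a bounded number of intervals with centers in $I$ and half-length $\ell=bR/32$, and apply Lemma \ref{bern} to each of them. This proves \eqref{ray}.

Multiplying \eqref{ray} by $R$, integrating in $\theta$ and using \eqref{test}, we obtain
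$$
\|fH\|^p\lesssim\|H\|_R^p+R^2e^{-N}.
$$
Since $N\gtrsim R^\sigma$, the right-hand side tends to zero as $R\to\infty$ along the P\'olya peaks. \qed

\end{document}
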